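\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\sg}{s_\gamma}
\newcommand{\cg}{c_\gamma}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\Large\bf\boldmath Structure-Independent Control of the\\[4pt]
Hadronic Phase in $B^0_s\to J/\psi f_0(980)$}

\vspace{0.6cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The mixing phase measured in $B^0_s\to J/\psi f_0(980)$ contains a hadronic shift $\Delta\phi$. The existing strategy for determining it requires a quark--antiquark $f_0(980)$ with a sizeable non-strange component, and fails for a tetraquark. We derive a $U$-spin sum rule for the relevant hadronic parameter in terms of the rates and CP asymmetries of $B^0_d\to J/\psi f_0(500)$, $J/\psi f_0(980)$ and $J/\psi a_0(980)$. It retains every decay topology and involves neither the constituents of the scalars nor their mixing angle. A sharp error bound shows that symmetry breaking common to tree and penguin amplitudes enters only through a measurable spread among the control channels. If exchange and penguin annihilation are neglected, existing data give $\Delta\phi=(2\pm6)$~mrad in the symmetry limit for a quark--antiquark state with any mixing angle. For a tetraquark they restrict the additional shift to 21~mrad. The range assumed so far is about $\pm50$~mrad. A determination that neglects no topology awaits the CP asymmetries of $B^0_d\to J/\psi a_0(980)$.
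\end{abstract}

\section{Introduction}

After $B^0_s\to J/\psi\phi$, the most sensitive probe of the $B^0_s$--$\bar B^0_s$ mixing phase $\phi_s$ is $B^0_s\to J/\psi\pi^+\pi^-$, whose largest component is $B^0_s\to J/\psi f_0(980)$. The LHCb result from this decay is now $(-46\pm31)$~mrad, to be compared with the Standard Model (SM) value of $-37.6$~mrad \cite{LHCb-phis}. The measured quantity is in fact $\phi_s+\Delta\phi$, where $\Delta\phi$ comes from a doubly Cabibbo-suppressed amplitude. We shall write $f_0$, $\sigma$ and $a_0$ for the $f_0(980)$, $f_0(500)$ and $a_0^0(980)$.

Fleischer, Knegjens and Ricciardi analysed this shift in Ref.~\cite{FKR}. They assumed that the ratio $b$ of the two hadronic amplitudes obeys $|b|\le0.5$, which allows $|\Delta\phi|$ to reach about 50~mrad, and proposed to determine $b$ from $B^0_d\to J/\psi f_0$. Their method needs a $q\bar q$ state with a sizeable non-strange component. For a tetraquark they found a tree-level topology, $A_{4q}$, which their control channel does not probe. That channel has since turned out to be strongly suppressed \cite{LHCb-Bd}.

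To our knowledge the problem has remained open. Knegjens noted that $A_{4q}$ contributes to $B^0_d\to J/\psi\sigma$ \cite{Knegjens}, and studied how this affects the rate ratios that Stone and Zhang had proposed as tests of the scalar structure \cite{SZ}. The perturbative calculation of Ref.~\cite{Liu} treats a $q\bar q$ state and omits the up-quark loop. The global analysis of penguin effects in Ref.~\cite{DFM} does not include the scalar mode. For $B^0_s\to J/\psi\phi$, a shift of $(5.0\pm4.6)$~mrad has been obtained from $B^0_d\to J/\psi\rho^0$ \cite{LHCb-rho}, with a method that neglects exchange and penguin annihilation.

Our approach is to replace the single control channel by a set of final states that is mapped onto itself when $d$ and $s$ are interchanged. All information about the scalars then sits in a unitary matrix, which cancels in the sum over the set. This extends the $U$-spin method of Ref.~\cite{RF}. Sums over such sets are known to give null tests for direct CP violation \cite{SoZu,Geng}. Here they determine the mixing-induced phase of one member of the set.

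Section~\ref{sec:flav} describes how the interchange acts on the scalars. The sum rule is derived in Section~\ref{sec:ampl} and its error bound in Section~\ref{sec:stab}. In Section~\ref{sec:sigma} we show that the suppression of $B^0_d\to J/\psi f_0$ itself limits the tetraquark topology. We apply these results to the data in Section~\ref{sec:num} and conclude in Section~\ref{sec:concl}.

\section{Flavour Structure of the Light Scalars}\label{sec:flav}

\subsection{Preliminaries}

Consider an orthonormal set of CP eigenstates $J/\psi X_i$, where the $X_i$ are light hadronic states. We call the set \emph{closed} if $d\leftrightarrow s$ maps its span onto itself. The interchange is then represented by a unitary matrix $R$.

One example consists of all non-strange $0^{++}$ states in a mass interval, with sums over $i$ including phase-space integrals. Its definition does not refer to resonances. The simplest example is $\{\sigma,f_0,a_0\}$, which is closed whenever the light scalars fill a flavour octet and a singlet. They may be $q\bar q$ states, tetraquarks, molecules or superpositions of these. The sum rule and its error bound hold for any closed set. The numerical results use the three-state set.

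\subsection{The Scalar Nonet}

Let $e_u,e_d,e_s$ denote the diagonal entries of the nonet matrix. These labels specify transformation properties only. We define
\begin{equation}
S_1=\frac{e_u+e_d+e_s}{\sqrt3},\qquad S_8=\frac{e_u+e_d-2e_s}{\sqrt6},\qquad a_0=\frac{e_u-e_d}{\sqrt2},
\end{equation}
\begin{equation}
f_0=\cos\theta\,S_1-\sin\theta\,S_8,\qquad \sigma=\sin\theta\,S_1+\cos\theta\,S_8 .
\end{equation}
The interchange of $e_d$ and $e_s$ is the reflection $R=1-2vv^{\rm T}$, where $v=(e_d-e_s)/\sqrt2=(\sqrt3\,S_8-a_0)/2$. It leaves $S_1$ fixed, and
\begin{equation}\label{Rel}
\begin{aligned}
R_{\sigma f}&=\tfrac34\sin2\theta, & R_{ff}&=1-\tfrac32\sin^2\theta,\\
R_{af}&=-\tfrac{\sqrt3}{2}\sin\theta,\qquad & R_{\sigma\sigma}&=1-\tfrac32\cos^2\theta .
\end{aligned}
\end{equation}
A pure $s\bar s$ state has $|\theta|=54.7^\circ$ and an ideally mixed tetraquark has $|\theta|=35.3^\circ$.

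\section{\boldmath Amplitude Structure of $B^0_{s,d}\to J/\psi X$}\label{sec:ampl}

\subsection{Decay Amplitudes and Observables}

We assume SM decay amplitudes, leave the mixing phases arbitrary, and use the conventions of Ref.~\cite{FKR}. By CKM unitarity, the $\bar b\to\bar q$ Hamiltonian is $\lambda_c^{(q)}O_c^{(q)}+\lambda_u^{(q)}O_u^{(q)}$, with $\lambda_k^{(q)}=V_{kq}V_{kb}^*$. Up to a common factor,
\begin{equation}\label{ampl}
\begin{aligned}
A(B^0_s\to J/\psi X_i)&=t_i+\epsilon\,p_i\,e^{i\gamma},\\
A(B^0_d\to J/\psi X_i)&=-\sqrt\epsilon\,\bigl(t'_i-p'_i\,e^{i\gamma}\bigr),
\end{aligned}
\end{equation}
where $\epsilon=\lambda^2/(1-\lambda^2)$ and $\lambda=|V_{us}|$. The $t^{(\prime)}_i$ are the full matrix elements of $O_c$, and the $p^{(\prime)}_i$ are those of $O_u$ multiplied by $|\lambda_u^{(d)}/\lambda_c^{(d)}|$. We call them tree and penguin amplitudes, although they contain all topologies, and treat them as vectors with $\langle t,p\rangle=\sum_it_i^*p_i$.

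Let $\sg=\sin\gamma$ and $\cg=\cos\gamma$. The complex ratio $b\equiv p_f/t_f$ is the parameter $be^{i\vartheta}$ of Ref.~\cite{FKR}. In terms of it, the mixing-induced CP asymmetry of $B^0_s\to J/\psi f_0$ is \cite{FKR}
\begin{equation}\label{S}
S=\sqrt{1-C^2}\,\sin(\phi_s+\Delta\phi),\qquad
\Delta\phi=\arg\bigl[1+2\epsilon\,(\re b)\,e^{i\gamma}+\epsilon^2|b|^2e^{2i\gamma}\bigr],
\end{equation}
where $C$ is the direct asymmetry. To first order in $\epsilon$,
\begin{equation}\label{lin}
\Delta\phi=2\epsilon\sg\,\re b,\qquad C=-2\epsilon\sg\,\mathrm{Im}\,b .
\end{equation}

For a $B^0_d$ channel, put $A_i^\pm=t'_i-p'_ie^{\pm i\gamma}$. Its observables are defined by
\begin{equation}
|A_i^\pm|^2=n_i(1\pm C'_i),\qquad A_i^+A_i^{-*}=n_iD_i\,e^{i\Delta\phi'_i},\qquad D_i=\sqrt{1-C_i^{\prime2}}.
\end{equation}
Here $n_i$ is proportional to the CP-averaged rate divided by phase space, $C'_i$ is the direct asymmetry, and $\phi_d+\Delta\phi'_i$ is the effective mixing phase. Amplitude analyses are sensitive to both the sine and the cosine of this phase through interference terms. Solving for the hadronic amplitudes gives
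\begin{equation}
2i\sg\,t'_i=A_i^-e^{i\gamma}-A_i^+e^{-i\gamma},\qquad 2i\sg\,p'_i=A_i^--A_i^+,
\end{equation}
and therefore
\begin{equation}\label{bil}
\begin{aligned}
2\sg^2\,|t'_i|^2&=n_i\bigl[1-D_i\cos(2\gamma-\Delta\phi'_i)\bigr],\\
2\sg^2\,t_i^{\prime*}p'_i&=n_i\bigl[\cg-D_i\cos(\gamma-\Delta\phi'_i)+i\sg C'_i\bigr],\\
2\sg^2\,|p'_i|^2&=n_i\bigl[1-D_i\cos\Delta\phi'_i\bigr].
\end{aligned}
\end{equation}

If only the rate is known, we use $n_i=\sg^2|t'_i|^2+|p'_i-\cg t'_i|^2$. For any complex $\beta$, write $p'_i-\beta t'_i=(p'_i-\cg t'_i)+(\cg-\beta)t'_i$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{rate}
|t'_i|^2\le\frac{n_i}{\sg^2},\qquad |p'_i-\beta t'_i|^2\le\frac{n_iN(\beta)}{\sg^2},\qquad N(\beta)\equiv\sg^2+|\beta-\cg|^2 .
\end{equation}
Rate bounds of this type are familiar from charmless decays \cite{FM,Charles,GLNQ}. With $b'_i\equiv p'_i/t'_i$, we also have $n_i=N(b'_i)|t'_i|^2$.

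\subsection{The Sum Rule}

The interchange $d\leftrightarrow s$ turns $B^0_s$ into $B^0_d$ and $O^{(s)}_{c,u}$ into $O^{(d)}_{c,u}$. This includes the electroweak penguin operators, since the two quarks have equal charges. For a closed set in the $U$-spin limit, it follows that
\begin{equation}\label{U}
t'=Rt,\qquad p'=Rp .
\end{equation}
Since $R$ is unitary, $\langle t,p\rangle/\langle t,t\rangle$ equals $\bar b\equiv\langle t',p'\rangle/\langle t',t'\rangle$. Inserting (\ref{bil}), we obtain
\begin{equation}\label{sum}
\boxed{\;\frac{\langle t,p\rangle}{\langle t,t\rangle}=\bar b=
\frac{\sum_in_i\bigl[\cg-D_i\cos(\gamma-\Delta\phi'_i)+i\sg C'_i\bigr]}
{\sum_in_i\bigl[1-D_i\cos(2\gamma-\Delta\phi'_i)\bigr]}\;}
\end{equation}
The right-hand side contains only $\gamma$, relative $B^0_d$ rates and CP-violating observables. It needs no mixing angle, no strong phase between channels and no normalization to $B^0_s$ decays.

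The left-hand side equals $b$ if the $f_0$ saturates $t$, that is, if
\begin{equation}
\delta\equiv1-|t_f|^2/\|t\|^2
\end{equation}
vanishes. No condition on $p$ is required. Experiment gives $\delta\lesssim0.02$, and we bound its effect in Section~\ref{sec:stab}. For $\delta=0$ and small $b'_i$, the result reduces to
\begin{equation}\label{simple}
\Delta\phi\simeq-\epsilon\,\frac{n_\sigma\Delta\phi'_\sigma+n_f\Delta\phi'_f+n_a\Delta\phi'_a}{n_\sigma+n_f+n_a}.
\end{equation}

\subsection{The Role of the Individual Channels}\label{sec:role}

We may write $\bar b=\sum_iw_ib'_i$ with $w_i=|t'_i|^2/\|t'\|^2$. For a nonet with $\delta=0$ we have $w_i=R_{if}^2$, so that
\begin{equation}\label{w}
w_\sigma=3y-4y^2,\qquad w_f=(1-2y)^2,\qquad w_a=y\equiv\tfrac34\sin^2\theta .
\end{equation}
The $f_0$ channel carries the full weight only for a flavour singlet, which is the special case found in Ref.~\cite{FKR}.

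To see how $A_{4q}$ is accounted for, define $Q_1=[su][\bar s\bar u]$, $Q_2=[sd][\bar s\bar d]$ and $Q_3=[ud][\bar u\bar d]$. Without exchange and penguin annihilation, the tetraquark amplitudes of Ref.~\cite{FKR} and their $U$-spin images are
\begin{equation}\label{tetra}
\begin{aligned}
t&=T(Q_1+Q_2),\qquad & p&=P(Q_1+Q_2)+A_{4q}Q_1,\\
t'&=T(Q_3+Q_2), & p'&=P(Q_3+Q_2)+A_{4q}Q_3,
\end{aligned}
\end{equation}
with constant factors absorbed into $T$, $P$ and $A_{4q}$. Ideal mixing means $f_0,a_0=(Q_1\pm Q_2)/\sqrt2$ and $\sigma=Q_3$. Then $b'_f=b'_a=P/T$, each with weight $1/4$, while $b'_\sigma=(P+A_{4q})/T$ has weight $1/2$. The mean is $(P+A_{4q}/2)/T$, which is exactly $b$.

In general, no channel with $w_i\ne0$ can be dropped from the set. Flavour symmetry leaves $p$ unrestricted, because the penguin, up-quark exchange and penguin annihilation invariants point along the independent directions $e_s$, $e_u$ and $S_1$. We may therefore replace one $b'_i$ by $2\cg-b_i^{\prime*}$ at fixed $t'$. This preserves the rate and direct asymmetry of that channel and all observables of the other two. However, it changes $\Delta\phi$ by
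\begin{equation}\label{mirror}
4\epsilon\sg\,w_i\,(\cg-\re b'_i).
\end{equation}
Among the observables of the three control channels, only $\Delta\phi'_i$ separates the two cases.

\section{Stability of the Sum Rule}\label{sec:stab}

\subsection{Parametrization of Symmetry Breaking}

The scalars have very different masses and widths, so we must ask how (\ref{sum}) responds to large symmetry breaking. We replace (\ref{U}) by
\begin{equation}\label{K}
t'=Kt,\qquad p'=Kp+q,\qquad \|q\|\le\rho\,\|t'\| .
\end{equation}
Here $K$ is any invertible linear map, and $\kappa\ge1$ denotes the ratio of its largest to its smallest singular value. It describes effects that act in the same way on both amplitudes, such as common form factors, mixing, rescattering of the light system and errors in phase-space factors. An arbitrary unitary map times an arbitrary overall factor still has $\kappa=1$. The remainder $q$ is the operator-dependent breaking, which limits the usual control-channel methods as well \cite{DFM}.

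We also introduce the spread of the control channels,
\begin{equation}\label{spread}
\Delta_b^2\equiv\frac{\|p'-\bar b\,t'\|^2}{\|t'\|^2}
=\frac{\sum_in_i[1-D_i\cos\Delta\phi'_i]}{\sum_in_i[1-D_i\cos(2\gamma-\Delta\phi'_i)]}-|\bar b|^2 .
\end{equation}
This is the weighted variance of the $b'_i$, and it is fixed by the same data as $\bar b$.

\subsection{Derivation of the Error Bound}

The vector $m=p-bt$ has no $f_0$ component. Hence
\begin{equation}\label{angle}
|\langle t,m\rangle|\le\sqrt\delta\,\|t\|\,\|m\| .
\end{equation}
We need to know how far $K$ can reduce the angle between $t$ and $m$. The answer is the generalized Wielandt inequality \cite{BH}, whose short derivation we include.

For $m\neq0$, choose multiples $x_1$ of $t$ and $x_2$ of $m$ with $\|Kx_1\|=\|Kx_2\|=1$ and $k\equiv\langle Kx_1,Kx_2\rangle\ge0$. By (\ref{angle}), $2|\langle x_1,x_2\rangle|\le\sqrt\delta\,(\|x_1\|^2+\|x_2\|^2)$. Consequently
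\begin{equation}\label{Wiel}
\frac{1+k}{1-k}=\frac{\|K(x_1+x_2)\|^2}{\|K(x_1-x_2)\|^2}
\le\kappa^2\,\frac{\|x_1+x_2\|^2}{\|x_1-x_2\|^2}
\le\kappa^2\,\frac{1+\sqrt\delta}{1-\sqrt\delta}.
\end{equation}
This says that $k\le\tanh\chi$, where
\begin{equation}
\chi\equiv\ln\kappa+\mathrm{artanh}\sqrt\delta .
\end{equation}
In terms of components parallel and perpendicular to $t'$, it reads
\begin{equation}
\|(Km)_\parallel\|\le\sinh\chi\,\|(Km)_\perp\|,
\end{equation}
which also holds for $m=0$. Now
\begin{equation}
Km=(\bar b-b)\,t'+(p'-\bar b\,t')-q,
\end{equation}
and the second term is perpendicular to $t'$ with length $\Delta_b\|t'\|$. The triangle inequality gives
\begin{equation}
|b-\bar b|\,\|t'\|\le\Delta_b\|t'\|\sinh\chi+\|q_\parallel\|+\|q_\perp\|\sinh\chi .
\end{equation}
By Cauchy--Schwarz, the last two terms sum to at most $\|q\|\cosh\chi$. We arrive at
\begin{equation}\label{bound}
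\boxed{\;|b-\bar b|\le\Delta_b\sinh\chi+\rho\cosh\chi\;}
\end{equation}
without having expanded in any parameter.

The bound is optimal in terms of $\Delta_b$, $\delta$, $\kappa$ and $\rho$. Take unit vectors $t$ and $\hat m$ with $\langle t,\hat m\rangle=\sqrt\delta$, and let the $f_0$ be the direction in their plane orthogonal to $\hat m$. Let $K$ multiply the orthogonal vectors $t+\hat m$ and $t-\hat m$ by $\kappa$ and $1$, respectively. Then (\ref{Wiel}) is an equality for $m\propto\hat m$. Choose $q_\parallel$ along $(Km)_\parallel$ with length $\rho\|t'\|/\cosh\chi$, and $q_\perp$ opposite to $(Km)_\perp$ with length $\rho\|t'\|\tanh\chi$. Finally, scale $m$ so that $\|(Km)_\perp\|=\Delta_b\|t'\|+\|q_\perp\|$. This saturates (\ref{bound}).

\subsection{Size of the Corrections}

The parameters $\kappa$ and $\delta$ produce no error by themselves. If the control channels are found to have equal $b'_i$ and $\rho=0$, then $b=\bar b$ however much the form factors differ.

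Isospin forbids $t_a$, apart from a small electroweak penguin term that we neglect. The phase-space corrected ratio $r_s$ of the $B^0_s\to J/\psi\sigma$ and $B^0_s\to J/\psi f_0$ rates is below $0.018$ \cite{LHCb-Bs,Knegjens}. The first inequality in (\ref{rate}) also applies to $B^0_s$ decays, so $|t_\sigma/t_f|^2\lesssim r_s/\sg^2$, up to relative corrections of order $\epsilon$ and $\Delta\Gamma_s/\Gamma_s$. Thus $\sqrt\delta\lesssim0.15$, and in the $U$-spin limit
\begin{equation}
|b-\bar b|\lesssim0.15\,\Delta_b .
\end{equation}
As an illustration of the broken case, $\kappa=1.5$ gives $\sinh\chi\lesssim0.6$. A spread of $\Delta_b=0.1$ would then contribute at most 6~mrad to the error on $\Delta\phi$. We do not calculate $\kappa$ or $\rho$.

\section{\boldmath The $B^0_d\to J/\psi f_0(500)$ Channel}\label{sec:sigma}

\subsection{A Relation among the Isoscalars}

Of the three control channels, only $B^0_d\to J/\psi\sigma$ has measured CP asymmetries. The $a_0$ can be eliminated under one dynamical hypothesis:
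\begin{equation}\label{H}
t_a=0,\qquad (p_f,p_\sigma)=b\,(t_f,t_\sigma).
\end{equation}
The second condition says that one combination of $\sigma$ and $f_0$ is not produced in the $B^0_s$ decay. It holds if that combination contains no strange quarks and if exchange and penguin annihilation, which remove the spectator, are neglected. With this neglect, it holds in both pictures of Ref.~\cite{FKR} for any mixing angle and any $A_{4q}$. It leaves $p_a$ free.

We work with a nonet in the symmetry limit. Since $R$ fixes $S_1$,
\begin{equation}\label{singlet}
\cos\theta\,t_f+\sin\theta\,t_\sigma=\cos\theta\,t'_f+\sin\theta\,t'_\sigma ,
\end{equation}
and the same relation holds for $p$ and $p'$. Together with (\ref{H}), this gives
\begin{equation}
b\,(\cos\theta\,t'_f+\sin\theta\,t'_\sigma)=\cos\theta\,p'_f+\sin\theta\,p'_\sigma ,
\end{equation}
or equivalently
\begin{equation}\label{gY}
b-b'_\sigma=g\,Y,\qquad g=\frac{1}{\tan\theta+\xi},\qquad
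\xi=\frac{t'_f}{t'_\sigma},\qquad Y=\frac{p'_f-b'_\sigma t'_f}{t'_\sigma}.
\end{equation}
Both $\xi$ and $Y$ are limited by the rate ratio $r_d=n_f/n_\sigma$. With $N_\sigma\equiv N(b'_\sigma)$, the inequalities (\ref{rate}) yield
\begin{equation}\label{xiY}
|\xi|\le\frac{\sqrt{r_dN_\sigma}}{\sg},\qquad |Y|\le\frac{N_\sigma\sqrt{r_d}}{\sg}.
\end{equation}

To bound $g$ without knowing $\theta$, we need a second expression for it. Put $z=t_\sigma/t_f$, so that $|z|^2=r_s$ under (\ref{H}). Equation (\ref{singlet}) gives $g=t'_\sigma/[t_f(1+z\tan\theta)]$. Inserting $t'_\sigma/t_f=R_{\sigma f}+zR_{\sigma\sigma}$ from (\ref{Rel}), we find
\begin{equation}\label{g2}
g=\frac34\sin2\theta-\frac{z}{2(1+z\tan\theta)}.
\end{equation}
Suppose that $|z|\le0.135$ and $|\xi|\le0.45$, as the data require. For $|\tan\theta|\ge1.65$, (\ref{gY}) gives $|g|\le1/1.2<0.84$. For $|\tan\theta|\le1.65$, (\ref{g2}) gives $|g|\le0.75+0.087<0.84$. For every mixing angle and all strong phases, therefore,
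\begin{equation}\label{two}
\boxed{\;|b-b'_\sigma|\le0.84\,\frac{N_\sigma\sqrt{r_d}}{\sin\gamma}\;}
\end{equation}
The rarer $B^0_d\to J/\psi f_0$ is, the more accurately the $\sigma$ channel determines $b$.

\subsection{\boldmath Specific Pictures of the $f_0(980)$}

In the $q\bar q$ picture without exchange and penguin annihilation, both $t$ and $p$ point along $s\bar s$. Hence $p=bt$ and $p'=bt'$, so that
\begin{equation}\label{qq}
b=b'_\sigma .
\end{equation}
This includes a pure $s\bar s$ state, for which the method of Ref.~\cite{FKR} cannot use $B^0_d\to J/\psi f_0$. It also survives any distortion $K$ in (\ref{K}).

For tetraquarks with mixing angle $\omega$, the states are
\begin{equation}
f_0=\cos\omega\,\frac{Q_1+Q_2}{\sqrt2}-\sin\omega\,Q_3,\qquad
\sigma=\sin\omega\,\frac{Q_1+Q_2}{\sqrt2}+\cos\omega\,Q_3 .
\end{equation}
Let $\tan\omega_0=1/\sqrt2$. Projecting on $S_1=(Q_1+Q_2+Q_3)/\sqrt3$ gives $\theta=\omega_0+\omega$, and (\ref{tetra}) then yields
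\begin{equation}\label{g4q}
\xi=\tan(\omega_0-\omega),\qquad g=\frac{1-\frac32\sin^2\omega}{\sqrt2},\qquad
Y=-\frac{\sqrt2}{3\cos^2(\omega_0-\omega)}\,\frac{A_{4q}}{T}.
\end{equation}
Thus the limit on $Y$ is a direct limit on the tetraquark topology.

\section{Numerical Analysis}\label{sec:num}

\subsection{Experimental Input}

\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline\hline
Quantity & Value & Source\\
\hline
$\epsilon$, $\gamma$ & $0.0533$, $(65.7\pm3.0)^\circ$ & \cite{PDG,LHCb-rho}\\
$\phi_d$ & $(45.7^{+1.1}_{-1.0})^\circ$ & \cite{DFM,RF26}\\
$\phi_d+\Delta\phi'_{\rho^0}$ & $(0.718\pm0.088)$ rad & \cite{LHCb-rho}\\
$\Delta\phi'_\sigma-\Delta\phi'_{\rho^0}$ & $(2.7\pm3.8)^\circ$ & \cite{LHCb-beta}, Table 5\\
$\alpha_{CP}^\sigma$ & $-0.058\pm0.046$ & \cite{LHCb-beta}, Table 5\\
$r_d$ & $<0.098$ (90\% C.L.) & \cite{LHCb-Bd,Knegjens}\\
$r_s$ & $<0.018$ (90\% C.L.) & \cite{LHCb-Bs,Knegjens}\\
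\hline
\end{tabular}
\caption{Inputs. The LHCb parameter $\alpha_{CP}$ gives $C'=2\alpha_{CP}/(1+\alpha_{CP}^2)$.}
\label{tab:in}
\end{table}

The inputs are listed in Table~\ref{tab:in}. The $\rho^0$ serves only as an experimental phase reference, so no relation between vector and scalar mesons is assumed. The two $\sigma$ entries have statistical errors only. In the fit where all components other than the $\rho^0$ share their CP parameters, the corresponding systematic errors are at most $0.9^\circ$ and $0.014$ \cite{LHCb-beta}. Errors of this size would not change our rounded results.

Neglecting correlations, we obtain
\begin{equation}
\Delta\phi'_\sigma=(-0.03\pm0.11)~{\rm rad},\qquad C'_\sigma=-0.12\pm0.09 .
\end{equation}
Equation (\ref{bil}) converts these values into
\begin{equation}\label{bsig}
b'_\sigma=(0.02\pm0.06)-i\,(0.06\pm0.05),\qquad N_\sigma=0.99\pm0.05 .
\end{equation}
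At the central values, (\ref{xiY}) gives $|\xi|\le0.342$ and $|Y|\le0.340$. For the phase shift we use (\ref{lin}) with $2\epsilon\sg=97$~mrad. It differs from (\ref{S}) by less than 1~mrad over the ranges in Table~\ref{tab:out}.

\subsection{Results without Exchange and Penguin Annihilation}

In the $q\bar q$ picture, (\ref{qq}) and (\ref{bsig}) give $\Delta\phi=(2\pm6)$~mrad. In the tetraquark picture, the limit on $\xi$ implies $|\omega-\omega_0|<18.9^\circ$. By (\ref{g4q}), $|g|<0.63$ and $|b-b'_\sigma|<0.215$, which corresponds to 21~mrad. For a general nonet obeying (\ref{H}), the bound (\ref{two}) gives $|b-b'_\sigma|<0.286$, or 28~mrad.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline\hline
Scenario & $\Delta\phi$ [mrad] & $S$ in the SM\\
\hline
$|b|\le0.5$, as assumed in Ref.~\cite{FKR} & $[-49,\,48]$ & $[-0.087,\,0.011]$\\
Any nonet obeying (\ref{H}) & $2\pm6\pm28$ & $-0.036\pm0.006\pm0.028$\\
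Tetraquark, any $\omega$ and $A_{4q}$ & $2\pm6\pm21$ & $-0.036\pm0.006\pm0.021$\\
$q\bar q$, any mixing angle & $2\pm6$ & $-0.036\pm0.006$\\
\hline
\end{tabular}
\caption{The last three rows hold in the flavour-symmetry limit. The first error is the $1\sigma$ experimental error from (\ref{bsig}). The second is an upper limit evaluated at the 90\% C.L.\ rate bounds.}
\label{tab:out}
\end{table}

Table~\ref{tab:out} compares these results with the full range allowed by $|b|\le0.5$. The interval $S\in[-0.086,-0.012]$ printed in Ref.~\cite{FKR} was obtained by adding variations in quadrature and covers only part of that range.

The tetraquark row does not use $r_s$. Since $r_s=\tan^2\omega$ in that picture, its limit requires $|\omega|<7.7^\circ$, whereas the limit on $\xi$ requires $\omega>16^\circ$. One way out considered in Ref.~\cite{Knegjens} was an enhancement of $B^0_d\to J/\psi\sigma$ by $A_{4q}$. The enhancement factor is $N_\sigma$, so (\ref{bsig}) removes this possibility. Symmetry breaking could still account for the tension, and we therefore retain the tetraquark row.

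The second errors scale as $\sqrt{r_d}$. A 30\% breaking of the relative normalization of the $B^0_d\to J/\psi f_0$ and $B^0_d\to J/\psi\sigma$ amplitudes leaves $|\xi|<0.45$ and raises 28 to 36~mrad. Operator-dependent breaking is not included in the table. The limits on $r_d$ and $r_s$ also depend on the line shapes that LHCb used to separate the resonances; a dispersive description is given in Ref.~\cite{DHK}. Finally, our numbers refer to the $f_0$ component of $J/\psi\pi^+\pi^-$. Heavier components need their own closed sets.

\subsection{Results with All Topologies}

If (\ref{H}) is dropped, the $a_0$ channel is essential. We set $\delta=0$ in this subsection. By (\ref{w}), the condition $w_f/w_\sigma=|\xi|^2\le0.117$ gives
\begin{equation}
w_f<0.07,\qquad 0.37<w_a<0.61 .
\end{equation}
The channel proposed in Ref.~\cite{FKR} thus carries less than 7\% of the weight. For small $b'_a$, the ambiguity (\ref{mirror}) left by the unmeasured $\Delta\phi'_a$ is about 30~mrad or more.

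The rates still give a bound. Let $t'_u$ and $p'_u$ collect the $f_0$ and $a_0$ components, and define
\begin{equation}
n_u=n_f+n_a,\qquad h=\frac{n_u}{|t'_\sigma|^2}=N_\sigma\frac{n_u}{n_\sigma},\qquad d=\re(\bar b-b'_\sigma),\qquad \ell=\cg-\re\bar b .
\end{equation}
The definition of $\bar b$ implies
\begin{equation}
d\,|t'_\sigma|^2=\ell\,\|t'_u\|^2+\re\langle t'_u,p'_u-\cg t'_u\rangle .
\end{equation}
Write $\sg\|t'_u\|=\sqrt{n_u}\cos\alpha$ and $\|p'_u-\cg t'_u\|=\sqrt{n_u}\sin\alpha$. For some $\eta\in[-1,1]$, we then have
\begin{equation}
2\sg^2d/h-\ell=\ell\cos2\alpha+\eta\,\sg\sin2\alpha .
\end{equation}
The square of the right-hand side is at most $\ell^2+\sg^2$. Substituting $\ell=\cg-\re b'_\sigma-d$ gives
\begin{equation}\label{quad}
(\sg^2+h)\,d^2-h\,(\cg-\re b'_\sigma)\,d\le h^2/4 .
\end{equation}

The product branching ratios are below $9.0\times10^{-7}$ for $B^0_d\to J/\psi a_0(\to K^+K^-)$ \cite{LHCb-KK} and about $8.8\times10^{-6}$ for $B^0_d\to J/\psi\sigma(\to\pi^+\pi^-)$ \cite{LHCb-Bd}. We take decay fractions of about $0.07$ \cite{PDG} and $2/3$, respectively, and a phase-space ratio of about $1.25$. This gives $n_a/n_\sigma\lesssim1.2$ and $h\lesssim1.3$, so that (\ref{quad}) yields
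\begin{equation}
-30~{\rm mrad}\lesssim\Delta\phi\lesssim60~{\rm mrad}.
\end{equation}
This estimate assumes nothing about the size of any contribution to $p$, but it is hardly narrower than the range adopted in Ref.~\cite{FKR}. To narrow it, a tagged analysis of $B^0_d\to J/\psi K^+K^-$ or $J/\psi\pi^0\eta$ is needed. Modest precision suffices: by (\ref{simple}), an error of $0.3$~rad on $\Delta\phi'_a$ contributes less than 10~mrad to $\Delta\phi$.

\section{Conclusions}\label{sec:concl}

The hadronic phase of $B^0_s\to J/\psi f_0$ can be determined without knowing what the $f_0(980)$ is made of. The sum rule (\ref{sum}) includes the tetraquark topology that was left uncontrolled in Ref.~\cite{FKR}, as well as exchange and penguin annihilation. By the optimal bound (\ref{bound}), unequal form factors and the small $B^0_s\to J/\psi\sigma$ amplitude matter only in proportion to a measurable spread or to operator-dependent symmetry breaking. Both relations also apply to each polarization of $B^0_s\to J/\psi\phi$, with the closed set $\{\rho^0,\omega,\phi\}$.

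Under the approximations now used for $B^0_s\to J/\psi\phi$, existing data give $\Delta\phi=(2\pm6)$~mrad for a $q\bar q$ state. They limit the additional shift to 21~mrad for a tetraquark, and to 28~mrad for any nonet obeying (\ref{H}). A stronger bound on $B^0_d\to J/\psi f_0$ would reduce these limits directly. A measurement of mixing-induced CP violation in $B^0_d\to J/\psi a_0(980)$ would make the hypothesis (\ref{H}) unnecessary.

\end{document}
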